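\documentclass[abstract=on]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\scb}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dom}{\operatorname{dom}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Twist maps in nonlinear elasticity: global minimality, uniqueness and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the energy $\int \frac12|\nabla u|^2+h(\det\nabla u)\,dx$ of a planar annulus whose boundary circles are twisted relative to one another. For every convex, lower semicontinuous $h$ that forbids negative Jacobians, and for every twist, we prove that there is exactly one global minimizer and that it is rotationally symmetric. The excess energy of any competitor controls the square of its $W^{1,2}$ distance from the minimizer. This answers two questions of Bevan and K\"abisch: their explicit twist maps, whose Jacobian vanishes on a set of positive measure, minimize the Dirichlet energy among \emph{all} maps with nonnegative Jacobian and the same boundary values and winding number, and the minimizers of Post and Sivaloganathan are rotationally symmetric. We also characterize the functions $h$ for which a large twist compresses part of the annulus to zero area.
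\end{abstract}

\section{Introduction}

This paper concerns the minimizers of the functional
\begin{equation}\label{energy}
I(u)=\int_A \frac12|\nabla u|^2+h(\det\nabla u)\,dx,
\end{equation}
where $A=\{x\in\R^2: a<|x|<b\}$ is an elastic annulus, $u:A\to\R^2$ is a deformation and $h$ is convex. Two choices of $h$ are of particular interest. The first, written $h=h_0$, is finite exactly on $(0,\infty)$ and blows up at $0$, so that compression is penalized. The second, written $h=h_\infty$, is $0$ on $[0,\infty)$ and $+\infty$ elsewhere, and does no more than impose the constraint $\det\nabla u\ge0$.

Deformations that fix $\partial A$ fall into classes according to the number $N$ of times they wind the outer circle around the inner one. One can minimize $I$ over a whole class, or over its rotationally symmetric members only. Our purpose is to show that the two problems have the same, unique, solution $u^N$. More precisely, Theorem \ref{main} gives a constant $c>0$ such that
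\begin{equation}\label{introineq}
I(v)\ \ge\ I(u^N)+c\,\|v-u^N\|_{W^{1,2}(A)}^2
\end{equation}
for every $v$ of winding number $N$. There is no restriction on $N$ or on $b/a$, and $h$ need not be smooth, strictly convex or coercive. The theorem also allows any twist angle and any concentric target annulus. The table compares its two principal cases with what was known.

\medskip
\noindent\begin{tabular}{|p{1.5cm}|p{5.6cm}|p{6cm}|}\hline
 & $h=h_0$ & $h=h_\infty$\\ \hline
Known \cite{PS,BK} &
$\bullet$ each class contains a minimizer \newline
$\bullet$ each class contains a symmetric equilibrium &
$\bullet$ explicit minimizer among symmetric maps \newline
$\bullet$ it is minimal under restricted variations\\ \hline
This paper &
$\bullet$ the minimizer is unique and equals the symmetric equilibrium \newline
$\bullet$ estimate \eqref{introineq} &
$\bullet$ the explicit map is the unique minimizer in its whole class \newline
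$\bullet$ estimate \eqref{introineq}\\ \hline
\end{tabular}
\medskip

The twisted annulus was proposed by John \cite{John} as a pure displacement problem with many equilibria; see also \cite[Problem 8]{Ball}. Post and Sivaloganathan \cite{PS} constructed these equilibria for $h=h_0$, and Francfort and Sivaloganathan \cite{FS} raised the case $h=h_\infty$. Bevan and K\"abisch \cite[Theorem 4]{BK} solved the symmetric problem for $h_\infty$ explicitly and found that a `hedgehog region' $a\le|x|\le k$ is mapped onto the inner circle. They proved minimality under certain non-symmetric variations \cite[Proposition 6, Corollary 7]{BK}. For both $h_0$ and $h_\infty$ they left open whether global minimizers are symmetric.

The closest results we know of concern either incompressible or untwisted maps. Under the constraint $\det\nabla u=1$, Morris and Taheri \cite{MT1,MT2} proved minimality and uniqueness of symmetric twists for weighted Dirichlet energies. In that setting the radial profile $|u(x)|=|x|$ is known in advance, and $|v|$ has the same distribution function for all competitors $v$. Neither is true for a compressible material. When no twist is imposed, radial symmetry of minimizers was proved by Astala, Iwaniec and Martin \cite{AIM} for the Dirichlet energy (in its inverse formulation), by Iwaniec and Onninen \cite{IO1} for energies of the form \eqref{energy}, and by Sivaloganathan and Spector \cite{SS} for a class of polyconvex energies. For the Dirichlet energy on simply connected domains, minimality of stationary maps with a degenerate Jacobian is treated in \cite{IO3,KKO}. Stability estimates for spiral maps that minimize a weighted mean distortion appear in \cite{HB}.

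The usual expansion of $I$ about an equilibrium leaves a remainder $\int\frac12|\nabla\varphi|^2+p\det\nabla\varphi\,dx$, where $p$ is a pressure, and such functionals need not be nonnegative when $p$ varies strongly; see \cite{BKV}. We use a calibration instead. From Iwaniec and Onninen \cite{IO1,IO2} we take the use of `free Lagrangians', and in particular the device of subtracting from $|\nabla v|^2$ a variable multiple of the Jacobian. The new step is to evaluate the pressure at the deformed position and to compare $v$ with the dilates $x\mapsto u^N(\sigma x)$, with coefficients adapted to the twist. This requires two inequalities, given in Lemma \ref{signs}. Both follow from the fact that the Jacobian and the pressure of $u^N$ increase with the radius. For $h=h_0$ that fact is \cite[Lemma 8]{BK}, and we extend it to all convex $h$.

Section \ref{s2} contains the proof of \eqref{introineq}. In Section \ref{s3} we show that a hedgehog region appears beyond a critical twist, determine when this twist is finite, and then specialize to $h_\infty$ and $h_0$. A lemma on winding numbers is proved in the Appendix.

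\subsection{Notation}

We write $A(a,b)$ for the open annulus with radii $a<b$ and $S_r$ for the circle $|x|=r$. We identify $\R^2$ with $\mathbb{C}$, and $J$ denotes rotation by $\pi/2$. A dot between vectors or matrices is the Euclidean inner product. For $2\times2$ matrices,
\[
\det(X+Y)=\det X+\cof X\cdot Y+\det Y,\qquad 2|\det X|\le|X|^2 .
\]

We use the coordinates $x=e^{t+i\theta}$ and put $t_r=\ln r$, $T=(t_a,t_b)$ and $\Sigma=T\times(\R/2\pi\Z)$. Integrals over $T$ and $\Sigma$ are taken with respect to $dt$ and $dt\,d\theta$. A dot above a function of $t$ denotes its derivative. The matrix with columns $v_t,v_\theta$ is written $Dv$, so that $\det Dv=Jv_t\cdot v_\theta=e^{2t}\det\nabla v$ and
\[
I(v)=\int_\Sigma \frac12|Dv|^2+e^{2t}h(e^{-2t}\det Dv).
\]
Finally, $\dom h=\{h<+\infty\}$, and $\partial h$ is the subdifferential of $h$. Its graph is closed and monotone.

\section{Minimizers in classes of prescribed twist}\label{s2}

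Fix $0<a<b$ and $0<\alpha<\beta$, and let $\bar d=(\beta^2-\alpha^2)/(b^2-a^2)$. Our only hypothesis on $h$ is the following.
\begin{itemize}
\item[(H)] $h:\R\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, $h=+\infty$ on $(-\infty,0)$, and $h(\bar d)<+\infty$.
\end{itemize}
For $\Theta\in\R$ let
\[
\scb_\Theta=\{v\in W^{1,2}(A;\R^2):\ \det\nabla v\ge0\text{ a.e.},\ v=\alpha e^{i\theta}\text{ on }S_a,\ v=\beta e^{i(\theta+\Theta)}\text{ on }S_b\}.
\]
This set depends only on $\Theta$ modulo $2\pi$. Its members are not assumed to be continuous, to take values in $\overline{A(\alpha,\beta)}$, or to omit the origin. We therefore measure the twist of $v$ by
\begin{equation}\label{deftw}
\tw(v)=\frac1{2\pi}\int_\Sigma\xi_1,\qquad\text{where}\quad
(\xi_1,\xi_2)=\frac{(Jv\cdot v_t,\ Jv\cdot v_\theta)}{\max\{|v|,\alpha\}^2},
\end{equation}
and define
\[
\sca_\Theta=\{v\in\scb_\Theta:\ \tw(v)=\Theta\}.
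\]
The next lemma is standard for homeomorphisms. The general case is proved in the Appendix.

\begin{lemma}\label{top}
Let $v\in\scb_\Theta$.
\begin{itemize}
\item[(i)] For every bounded Borel function $g$ on $\R^2$,
\[
\int_\Sigma g(v)\det Dv=\int_{A(\alpha,\beta)}g(y)\,dy .
\]
In particular, $\det Dv=0$ a.e.\ on the set where $|v|\notin(\alpha,\beta)$.
\item[(ii)] $\int_\Sigma(\xi_2-1)=0$.
\item[(iii)] $\tw(v)\in\Theta+2\pi\Z$. For a.e.\ $\theta$ such that the curve $v(\cdot,\theta)$ omits the origin, its argument increases by exactly $\tw(v)$ between $t_a$ and $t_b$.
\end{itemize}
\end{lemma}

Thus $\scb_\Theta$ is the disjoint union of the classes $\sca_{\Theta+2\pi N}$, $N\in\Z$. When $(\alpha,\beta)=(a,b)$, the class $\sca_{2\pi N}$ contains the class $\tilde\sca_N$ of \cite{BK}, which consists of those $v\in\scb_0$ with winding number $N$ on almost every ray.

By part (i), the mean of $\det\nabla v$ over $A$ is $\bar d$, so Jensen's inequality gives
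\begin{equation}\label{jensen}
\int_A h(\det\nabla v)\,dx\ge|A|\,h(\bar d).
\end{equation}
The last condition in (H) is therefore necessary for $I$ to be finite anywhere. If $\bar d$ is an endpoint of $\dom h$, then every map of finite energy has $\det\nabla v=\bar d$ a.e., and $I$ is unchanged when $h$ is redefined as $+\infty$ away from $\bar d$. We always make this change, so that
\begin{equation}\label{normal}
\text{either $\bar d$ is an interior point of $\dom h$, or $\dom h=\{\bar d\}$.}
\end{equation}

\subsection{Rotationally symmetric solutions}

We first construct the candidate minimizer. Since $h$ may be nonsmooth, the role of $h'(\det\nabla u)$ is played by a multiplier $p$.

\begin{proposition}\label{ode}
For each $\Theta\in\R$ there are $\omega\in\R$, a positive function $\rho\in C^{1,1}(\overline T)$ and a Lipschitz function $p$ on $\overline T$ such that, with $d:=e^{-2t}\rho\dot\rho$,
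\begin{gather}
\rho(t_a)=\alpha,\qquad\rho(t_b)=\beta,\qquad\omega\int_T\rho^{-2}=\Theta,\label{bc}\\
p(t)\in\partial h(d(t))\quad\text{for all }t\in\overline T,\label{incl}\\
\ddot\rho-\rho-\frac{\omega^2}{\rho^3}+\rho\dot p=0\quad\text{a.e.\ in }T.\label{el}
\end{gather}
\end{proposition}

\begin{proof}
If $\dom h=\{\bar d\}$ then $\partial h(\bar d)=\R$. In this case take $\rho^2=\alpha^2+\bar d(e^{2t}-a^2)$, and define $\omega$ by \eqref{bc} and $p$ by integrating \eqref{el}. From now on let $\bar d$ be interior to $\dom h$.

\medskip
\noindent\textbf{Step 1} Let $X$ be the set of nonnegative $d\in L^2(T)$ with $\int_Te^{2t}(d-\bar d)=0$. For $d\in X$ put
\[
\rho_d(t)=\Big(\alpha^2+2\int_{t_a}^te^{2s}d(s)\,ds\Big)^{1/2},\qquad
F(d)=\frac12\int_T(\dot\rho_d^2+\rho_d^2)+\frac{\Theta^2}{2}\Big(\int_T\rho_d^{-2}\Big)^{-1}.
\]
The function $\rho_d$ is nondecreasing and runs from $\alpha$ to $\beta$. We minimize $F(d)+\int_Te^{2t}h(d)$ over $X$. This functional is finite at $d\equiv\bar d$. Its second term is bounded below on $X$ by Jensen's inequality and is weakly lower semicontinuous in $L^2$. Along a minimizing sequence, $\rho_d$ is thus bounded in $W^{1,2}$ and $d$ is bounded in $L^2$. For a subsequence, $d$ converges weakly in $L^2$, while $\rho_d$ converges uniformly and weakly in $W^{1,2}$. Hence there is a minimizer $d$. Let $\rho=\rho_d$ and define $\omega$ by \eqref{bc}.

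\medskip
\noindent\textbf{Step 2} Let $n$ be a primitive of the integrable function $1+\omega^2\rho^{-4}-\dot\rho^2\rho^{-2}$, and set $p=n-\dot\rho/\rho\in L^2(T)$. Given $\tilde d\in X$, the function $y(t)=\int_{t_a}^te^{2s}(\tilde d-d)\,ds$ lies in $W^{1,2}_0(T)$. The profile associated with $d_\eps=d+\eps(\tilde d-d)$ is $(\rho^2+2\eps y)^{1/2}$, so
\[
\frac{d}{d\eps}\Big|_{\eps=0+}F(d_\eps)
=\int_T\frac{\dot\rho}{\rho}\,\dot y+\Big(1+\frac{\omega^2}{\rho^4}-\frac{\dot\rho^2}{\rho^2}\Big)y
=-\int_Te^{2t}p\,(\tilde d-d).
\]
By the minimality of $d$ and the convexity of $h$, it follows that $d$ minimizes
\[
K(\tilde d)=\int_Te^{2t}\big(h(\tilde d)-p\tilde d\big)
\]
over $X$. The function
\[
m\mapsto\inf\Big\{K(\tilde d):\ \tilde d\in L^2(T),\ \int_Te^{2t}(\tilde d-\bar d)=m\Big\}
\]
is convex and finite at $0$. Testing with constants shows that it is less than $+\infty$ near $0$, so it has a subgradient at $0$. After adding this number to $n$ and $p$, we find that $d$ minimizes $K$ over all of $L^2(T)$. We may now replace $d$, on an arbitrary measurable set, by any constant from a countable dense subset of $\dom h$. Since $h$ is continuous on $\dom h$, this shows that $p\in\partial h(d)$ a.e.

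\medskip
\noindent\textbf{Step 3} We have $n=\kappa d+p$, where $\kappa=e^{2t}\rho^{-2}$ is continuous and positive on $\overline T$. For $s,t$ outside a null set, $(p(t)-p(s))(d(t)-d(s))\ge0$, and therefore
\[
\kappa(t)\,|d(t)-d(s)|\le|n(t)-n(s)|+d(s)\,|\kappa(t)-\kappa(s)|.
\]
Fixing $s$ shows that $d$ is bounded. Then $\rho$, $\kappa$ and $n$ are Lipschitz, and the same inequality shows that $d$ is Lipschitz. Hence $\rho\in C^{1,1}(\overline T)$ and $p$ is Lipschitz. The inclusion \eqref{incl} holds everywhere because $\partial h$ has closed graph, and \eqref{el} follows by differentiating $n=\dot\rho/\rho+p$.
\end{proof}

Let $(\rho,p,\omega)$ be any triple as in Proposition \ref{ode}, and define
\begin{equation}\label{defu}
u(t,\theta)=\rho(t)e^{i(\theta+\psi(t))},\qquad\psi(t)=\omega\int_{t_a}^t\rho^{-2}\,ds.
\end{equation}
Then $\det\nabla u=d$, which is nonnegative by \eqref{incl}. Hence $\alpha\le\rho\le\beta$ and $u\in\sca_\Theta\cap C^{1,1}(\overline A)$.

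\begin{lemma}\label{mono}
The functions $d$ and $p$ are nondecreasing, and
\begin{equation}\label{monoid}
e^{2t}\dot d+\rho^2\dot p=(\dot\rho-\rho)^2+\frac{\omega^2}{\rho^2}\quad\text{a.e.\ in }T.
\end{equation}
There is $k\in[a,b)$ such that $\rho=\alpha$ on $[t_a,t_k]$ and $\dot\rho>0$ on $(t_k,t_b]$.
\end{lemma}

\begin{proof}
Inserting \eqref{el} into $e^{2t}\dot d=\dot\rho^2+\rho\ddot\rho-2\rho\dot\rho$ gives \eqref{monoid}. By \eqref{incl} and the monotonicity of $\partial h$, we have $\dot d\,\dot p\ge0$ a.e. Since the right-hand side of \eqref{monoid} is nonnegative, so are both $\dot d$ and $\dot p$. The last assertion holds because $d$ is nonnegative, nondecreasing and not identically zero.
\end{proof}

We shall need three auxiliary functions. On $\overline T$ let
\[
f=pd-h(d),\qquad q=\frac12\Big(\rho^2-\dot\rho^2-\frac{\omega^2}{\rho^2}\Big),
\]
and on $[t_k,t_b]$ let
\[
\lambda=\frac{\rho^2-\alpha^2}{\rho\dot\rho}\quad\text{for }t>t_k,\qquad\lambda(t_k)=0.
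\]

\begin{lemma}\label{signs}
\begin{itemize}
\item[(i)] The function $\lambda$ is continuous, and $0\le\lambda\le1-a^2/b^2$.
\item[(ii)] For all $s,t\in\overline T$,
\[
q(s)-e^{2t}f(s)\ \ge\ q(t)-e^{2t}f(t),
\]
with equality if $s,t\in[t_a,t_k]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $d$ is nondecreasing, for $t>t_k$ we have
\[
0\le\rho(t)^2-\alpha^2=2\int_{t_k}^te^{2s}d(s)\,ds\le(e^{2t}-k^2)\,d(t).
\]
Dividing by $\rho\dot\rho=e^{2t}d$ gives $0\le\lambda(t)\le1-k^2e^{-2t}$, which proves (i).

By \eqref{incl},
\[
d(s)\big(p(t)-p(s)\big)\le f(t)-f(s)\le d(t)\big(p(t)-p(s)\big).
\]
Thus $f$ is Lipschitz and $\dot f=d\,\dot p\ge0$. By \eqref{el}, $\dot q=\dot\rho(\rho-\ddot\rho+\omega^2\rho^{-3})=\rho\dot\rho\,\dot p=e^{2t}\dot f$. The difference between the two sides in (ii) is therefore
\[
\int_t^s(e^{2\sigma}-e^{2t})\,\dot f(\sigma)\,d\sigma .
\]
This is nonnegative for either order of $s$ and $t$. It vanishes if $s,t\in[t_a,t_k]$, since $d=0$ on $(t_a,t_k)$.
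\end{proof}

In particular $h(d)=pd-f$ is bounded, so $I(u)$ is finite.

\subsection{A calibration for twist maps}

For $R\in[0,\beta]$ define $s(R)\in[t_k,t_b]$ by $\rho(s(R))=\max\{R,\alpha\}$, and let
\[
V(R)=\begin{cases}\dot\rho(s(R))&\text{if }\alpha\le R\le\beta,\\ 0&\text{if }0\le R<\alpha,\end{cases}
\qquad
Z(y)=V(|y|)\frac{y}{|y|}+\frac{\omega\,Jy}{\max\{|y|,\alpha\}^2}\quad(|y|\le\beta),
\]
with $Z(0)=0$. The map $u$ solves the first order system
\begin{equation}\label{first}
u_t=Z(u),\qquad u_\theta=Ju .
\end{equation}
This is true in the hedgehog region as well, because $V(\alpha)=\dot\rho(t_k)=0$ when $k>a$. The next result says that the excess energy of a map controls its failure to solve \eqref{first}.

\begin{proposition}\label{calib}
Let $\Theta'\in\R$, and let $v\in\sca_{\Theta'}$ satisfy $|v|\le\beta$ a.e. Then
\begin{equation}\label{calibineq}
I(v)\ \ge\ I(u)+2\pi\omega(\Theta'-\Theta)+\frac{a^2}{2b^2}\int_\Sigma|v_t-Z(v)|^2+|v_\theta-Jv|^2 .
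\end{equation}
\end{proposition}

\begin{proof}
Write $R=|v|$, $s=s(R)$, $V=V(R)$ and $\lambda=\lambda(s(R))$, all of which are functions on $\Sigma$. Let $G$ be the matrix with columns $Z(v)$ and $Jv$, and let $M=Dv-G$. With $\xi$ as in \eqref{deftw}, define
\[
L(v)=\lambda\det Dv+(V-\lambda R)R_t+\frac{\lambda\omega}{R}R_\theta+\omega\xi_1+\alpha^2(\xi_2-1),
\]
where $\lambda/R$ is taken to be $0$ if $R=0$.

\medskip
\noindent\textbf{Step 1} We claim that a.e.\ in $\Sigma$
\begin{equation}\label{dir}
\frac12|Dv|^2\ \ge\ \frac12|M|^2-\lambda\det M+L(v)+q(s),
\end{equation}
with equality where $R\ge\alpha$. Expanding the quadratic form $\frac12|M|^2-\lambda\det M$ gives
\begin{equation}\label{expand}
\begin{split}
\frac12|Dv|^2={}&\frac12|M|^2-\lambda\det M+\lambda\det Dv\\
&+(G-\lambda\cof G)\cdot Dv-\Big(\frac12|G|^2-\lambda\det G\Big).
\end{split}
\end{equation}

Suppose that $R\ge\alpha$. Then $R=\rho(s)$, $V=\dot\rho(s)$ and $\lambda RV=R^2-\alpha^2$. In the positively oriented frame $(v/R,Jv/R)$ of the target,
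\[
Dv=\begin{pmatrix}R_t&R_\theta\\R\xi_1&R\xi_2\end{pmatrix},\quad
G=\begin{pmatrix}V&0\\\omega/R&R\end{pmatrix},\quad
G-\lambda\cof G=\begin{pmatrix}V-\lambda R&\lambda\omega/R\\\omega/R&\alpha^2/R\end{pmatrix}.
\]
Moreover
\[
\frac12|G|^2-\lambda\det G=\frac12\Big(V^2+\frac{\omega^2}{R^2}+R^2\Big)-(R^2-\alpha^2)=\alpha^2-q(s).
\]
Substituting into \eqref{expand} yields \eqref{dir} with equality.

Suppose that $R<\alpha$. Then $s=t_k$ and $\lambda=V=0$, and the columns of $G$ are $\omega\alpha^{-2}Jv$ and $Jv$. Hence $G\cdot Dv=\omega\xi_1+\alpha^2\xi_2$ and
\[
\frac12|G|^2\le\frac12\Big(\frac{\omega^2}{\alpha^2}+\alpha^2\Big)\le\alpha^2-q(t_k).
\]
Again \eqref{dir} follows from \eqref{expand}.

\medskip
\noindent\textbf{Step 2} We apply \eqref{incl} at the point $s$, rather than at $t$, to obtain
\begin{equation}\label{vol}
e^{2t}h(e^{-2t}\det Dv)\ \ge\ p(s)\det Dv-e^{2t}f(s).
\end{equation}
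By Lemma \ref{signs}(i), $\frac12|M|^2-\lambda\det M\ge\frac12(1-\lambda)|M|^2\ge\frac{a^2}{2b^2}|M|^2$. Adding \eqref{dir} and \eqref{vol} and using Lemma \ref{signs}(ii), we arrive at
\begin{equation}\label{pointwise}
\frac12|Dv|^2+e^{2t}h(e^{-2t}\det Dv)\ \ge\ \frac{a^2}{2b^2}|M|^2+L(v)+p(s)\det Dv+q(t)-e^{2t}f(t).
\end{equation}
For $v=u$ this is an equality. Indeed, in that case $M=0$ and $R\ge\alpha$. If $t\ge t_k$ then $s=t$. If $t<t_k$ then $s=t_k$ and $d(t)=d(s)=0$, so equality holds in \eqref{vol} and in Lemma \ref{signs}(ii).

\medskip
\noindent\textbf{Step 3} It remains to integrate $L(v)+p(s)\det Dv$ over $\Sigma$. The coefficient $\lambda+p(s)$ of $\det Dv$ is a bounded Borel function of $|v|$. By Lemma \ref{top}(i), this term has the same integral for $v$ as for $u$.

The coefficients $V-\lambda R$ and $\lambda\omega/R$ are bounded, piecewise continuous functions of $R$. If $\Gamma_1$ and $\Gamma_2$ are their primitives, the corresponding terms of $L(v)$ are $\partial_t\Gamma_1(R)$ and $\partial_\theta\Gamma_2(R)$. Their integrals are $2\pi(\Gamma_1(\beta)-\Gamma_1(\alpha))$ and $0$, for both $v$ and $u$.

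Finally, $\xi_2-1$ has integral zero by Lemma \ref{top}(ii), while $\omega\xi_1$ has integral $2\pi\omega\Theta'$ for $v$ and $2\pi\omega\Theta$ for $u$. Integrating \eqref{pointwise} and subtracting the corresponding equality for $u$ gives \eqref{calibineq}.
\end{proof}

\subsection{Global minimality and uniqueness}

We can now prove the main result.

\begin{theorem}\label{main}
Let $h$ satisfy \textup{(H)} and let $\Theta\in\R$. Then $I$ has exactly one minimizer $u_\Theta$ in $\sca_\Theta$. It is the rotationally symmetric map \eqref{defu}, it belongs to $C^{1,1}(\overline A)$, and its Jacobian is a nondecreasing function of $|x|$. Moreover, there is $c>0$, depending only on $a,b,\alpha,\beta,h$ and $\Theta$, such that
\begin{equation}\label{stab}
I(v)-I(u_\Theta)\ \ge\ c\,\|v-u_\Theta\|^2_{W^{1,2}(A)}\qquad\text{for all }v\in\sca_\Theta .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{stab} with $u$ from \eqref{defu} in place of $u_\Theta$. Let $v\in\sca_\Theta$ have finite energy. Below, $\|\cdot\|$ is the norm of $L^2(\Sigma)$, and the constants $C$ do not depend on $v$.

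\medskip
\noindent\textbf{Step 1} Let $\hat v=\beta v/\max\{|v|,\beta\}$. This map has the same trace and the same $\xi$ as $v$. It also has the same Jacobian. Indeed, on $\{|v|>\beta\}$ both Jacobians vanish a.e., that of $v$ by Lemma \ref{top}(i) and that of $\hat v$ because $|\hat v|=\beta$ there. Thus $\hat v\in\sca_\Theta$. On $\{|v|>\beta\}$ we have $|Dv|^2=\big|D|v|\big|^2+|v|^2|\xi|^2$ and $|D\hat v|^2=\beta^2|\xi|^2$. Since $|v-\hat v|=(|v|-\beta)_+$ has zero trace, Poincar\'e's inequality gives
\begin{equation}\label{trunc}
\|v-\hat v\|^2\le C\,\|D(|v|-\beta)_+\|^2\le 2C\,\big(I(v)-I(\hat v)\big).
\end{equation}

\medskip
\noindent\textbf{Step 2} The field $Z$ need not be Lipschitz, but we claim that for some $\ell\ge0$
\begin{equation}\label{oneside}
(Z(y)-Z(z))\cdot(y-z)\ge-\ell\,|y-z|^2\qquad\text{whenever }|y|,|z|\le\beta .
\end{equation}
For $R\ge\alpha$ the function $RV(R)=e^{2s(R)}d(s(R))$ is nondecreasing. With $\ell_0=\alpha^{-1}\sup V$ it follows that
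\[
V(R_2)-V(R_1)\ge-V(R_1)\frac{R_2-R_1}{R_2}\ge-\ell_0(R_2-R_1)\qquad(\alpha\le R_1<R_2\le\beta).
\]
As $V\ge0$, and $V=0$ on $[0,\alpha)$, the function $g(R)=V(R)+\ell_0R$ is nonnegative and nondecreasing on $[0,\beta]$. Hence
\[
\Big(g(|y|)\frac y{|y|}-g(|z|)\frac z{|z|}\Big)\cdot(y-z)\ge\big(g(|y|)-g(|z|)\big)\big(|y|-|z|\big)\ge0 .
\]
Since $Z(y)-g(|y|)y/|y|$ is Lipschitz, \eqref{oneside} follows.

Put $m=\hat v_t-Z(\hat v)$. By \eqref{first} and \eqref{oneside}, on almost every ray
\[
\partial_t|\hat v-u|^2\ge-(2\ell+1)|\hat v-u|^2-|m|^2 .
\]
We integrate this inwards from $t_b$, where $\hat v=u$, and obtain
\begin{equation}\label{gronwall}
|\hat v-u|^2(t,\theta)\le(b/a)^{2\ell+1}\int_T|m(\cdot,\theta)|^2 .
\end{equation}
Proposition \ref{calib} now gives $\|\hat v-u\|^2\le C(I(\hat v)-I(u))$. Together with \eqref{trunc}, this yields
\begin{equation}\label{l2}
\|v-u\|^2\le C\,\big(I(v)-I(u)\big).
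\end{equation}
In particular, $u$ is the unique minimizer.

\medskip
\noindent\textbf{Step 3} Let $\varphi=v-u\in W^{1,2}_0$. Equations \eqref{el} and \eqref{defu} give $u_{tt}+u_{\theta\theta}+\dot p\,u=0$. The matrix $\cof Du$ has divergence-free rows and its first column is $-Ju_\theta=u$, so
\[
\int_\Sigma(Du+p\cof Du)\cdot D\varphi=0,
\]
where now $p=p(t)$. Using \eqref{incl}, and then the distributional identity $2\det D\varphi=\partial_t(J\varphi\cdot\varphi_\theta)-\partial_\theta(J\varphi\cdot\varphi_t)$, we find that
\begin{align*}
I(v)-I(u)&\ge\int_\Sigma\frac12|D\varphi|^2+p\det D\varphi
=\frac12\int_\Sigma|D\varphi|^2-\dot p\,J\varphi\cdot\varphi_\theta\\
&\ge\frac14\|D\varphi\|^2-\frac14\|\dot p\|_\infty^2\|\varphi\|^2 .
\end{align*}
Combining this with \eqref{l2} proves \eqref{stab}.
\end{proof}

\begin{remark}
The exponent $2$ in \eqref{stab} is optimal for every $h$. For $\chi\in C_c^\infty(T)$, the map $e^{i\eps\chi(t)}u_\Theta$ lies in $\sca_\Theta$, has the same Jacobian as $u_\Theta$, and has excess energy $\pi\eps^2\int_T\rho^2\dot\chi^2$.
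\end{remark}

The proof applies to any solution of \eqref{bc}--\eqref{el}. Hence $\rho$, $\omega$ and $k$ are determined by $\Theta$, and we write them as $\rho_\Theta$, $\omega_\Theta$ and $k_\Theta$. Clearly $\rho_{-\Theta}=\rho_\Theta$ and $\omega_{-\Theta}=-\omega_\Theta$.

\begin{corollary}\label{convex}
\begin{itemize}
\item[(i)] There is $\delta>0$ such that $I(v)>I(u_\Theta)$ for all $v\in\scb_\Theta$ with $0<\|v-u_\Theta\|_{L^1(A)}<\delta$.
\item[(ii)] The minimum energy $E(\Theta)=I(u_\Theta)$ is even and strictly convex, and $\omega_\Theta$ is strictly increasing in $\Theta$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i) we argue as in \cite[Section 3]{MT1}. If it failed, there would be $v_j\in\scb_\Theta\setminus\{u_\Theta\}$ with $v_j\to u_\Theta$ in $L^1$ and $I(v_j)\le I(u_\Theta)$. By \eqref{jensen} the sequence is bounded in $W^{1,2}$, so it converges weakly in $W^{1,2}$ and strongly in $L^2$. Then $\tw(v_j)\to\Theta$ by \eqref{deftw}. By Lemma \ref{top}(iii), $v_j\in\sca_\Theta$ for large $j$, contradicting Theorem \ref{main}.

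Evenness of $E$ is clear, and the rest of (ii) follows from
\[
E(\Theta')>E(\Theta)+2\pi\omega_\Theta(\Theta'-\Theta)\qquad\text{for }\Theta'\ne\Theta .
\]
The weak form of this inequality is Proposition \ref{calib} with $v=u_{\Theta'}$. If equality holds, then $u_{\Theta'}$ solves $v_t=Z(v)$. So does $e^{i(\Theta-\Theta')}u_{\Theta'}$, which agrees with $u_\Theta$ on $S_b$. By the argument leading to \eqref{gronwall} these two maps coincide, and comparing their twists gives $\Theta'=\Theta$.
\end{proof}

\section{Minimizers and vanishing Jacobians}\label{s3}

By Lemma \ref{mono} there are two possibilities. If $k_\Theta=a$, then $u_\Theta$ is a homeomorphism whose Jacobian is positive in $A$. If $k_\Theta>a$, then $u_\Theta$ maps the hedgehog region $a\le|x|\le k_\Theta$ onto $S_\alpha$. The next result describes when each occurs. Recall the normalization \eqref{normal}, and note that $\partial h(0)\neq\emptyset$ means that $h(0)<+\infty$ and $h'(0+)>-\infty$.

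\begin{theorem}\label{threshold}
Let $h$ satisfy \textup{(H)} and \eqref{normal}.
\begin{itemize}
\item[(i)] If $|\Theta_1|<|\Theta_2|$, then $\rho_{\Theta_2}\le\rho_{\Theta_1}$ on $\overline T$, and hence $k_{\Theta_2}\ge k_{\Theta_1}$.
\item[(ii)] If $\partial h(0)=\emptyset$, then for every $\Theta$ the map $u_\Theta$ is a diffeomorphism of $\overline A$ onto $\overline{A(\alpha,\beta)}$.
\item[(iii)] If $\partial h(0)\ne\emptyset$, then there is $\Theta_*\in[0,\infty)$ such that $k_\Theta=a$ for $|\Theta|<\Theta_*$ and $k_\Theta>a$ for $|\Theta|>\Theta_*$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Proof of (i)} For a nondecreasing Lipschitz function $\sigma$ on $\overline T$ running from $\alpha$ to $\beta$, let
\[
F_\omega(\sigma)=\int_T\frac12\Big(\dot\sigma^2+\sigma^2-\frac{\omega^2}{\sigma^2}\Big)+e^{2t}h(e^{-2t}\sigma\dot\sigma).
\]
If $v$ is given by \eqref{defu} with $\sigma$ in place of $\rho$, then $I(v)-2\pi\omega\tw(v)=2\pi F_\omega(\sigma)$. By Proposition \ref{calib}, $\rho_\Theta$ therefore minimizes $F_{\omega_\Theta}$. Write $\rho_j,\omega_j$ for the quantities belonging to $\Theta_j$. Then
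\begin{align*}
0&\le F_{\omega_1}(\max\{\rho_1,\rho_2\})+F_{\omega_2}(\min\{\rho_1,\rho_2\})-F_{\omega_1}(\rho_1)-F_{\omega_2}(\rho_2)\\
&=-\frac{\omega_2^2-\omega_1^2}{2}\int_{\{\rho_2>\rho_1\}}(\rho_1^{-2}-\rho_2^{-2}).
\end{align*}
Since $\omega_2^2>\omega_1^2$ by Corollary \ref{convex}(ii), the open set $\{\rho_2>\rho_1\}$ is empty.

\medskip
\noindent\textbf{Proof of (ii)} By \eqref{incl}, $d$ has no zero in $\overline T$. Thus $\dot\rho>0$ on $\overline T$.

\medskip
\noindent\textbf{Proof of (iii)} In view of (i), it is enough to bound $|\Theta|$ under the assumption $k_\Theta=a$. Since $0\in\dom h$, \eqref{normal} allows us to choose $d_1>\bar d$ in the interior of $\dom h$. Fix $p_0\in\partial h(0)$, $p_1\in\partial h(d_1)$ and $r\in(a,b)$ with $d_1(b^2-r^2)>\beta^2-\alpha^2$. None of these choices depends on $\Theta$.

If $k_\Theta=a$, then $d>0$ on $T$ and so $p\ge p_0$. Since $d$ is nondecreasing, $d(t_r)(b^2-r^2)\le\beta^2-\alpha^2$. Hence $d(t_r)<d_1$ and $p(t_r)\le p_1$. Integrating \eqref{monoid} over $(t_a,t_r)$ gives
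\[
\frac{\omega^2}{\beta^2}\ln\frac ra\le b^2d_1+\beta^2(p_1-p_0).
\]
This bounds $|\omega|$, and $|\Theta|\le|\omega|\alpha^{-2}\ln(b/a)$ by \eqref{bc}.
\end{proof}

In the rest of this section $(\alpha,\beta)=(a,b)$ and $\Theta=2\pi N$, so that all maps equal the identity on $\partial A$. We write $u^N=u_{2\pi N}$.

\subsection{The case $h=h_\infty$: global minimality of the explicit twists}

We take $N\ge1$; negative $N$ is obtained by reflection.

\begin{corollary}\label{hinfty}
There is exactly one pair $k\in(a,b)$, $\mu>0$ such that, with $\tau=\ln(b/k)$,
\begin{equation}\label{params}
\cosh^2\tau+\mu^2\sinh^2\tau=\frac{b^2}{a^2},\qquad
\mu\ln\frac ka+\arctan(\mu\tanh\tau)=2\pi N .
\end{equation}
Every $v\in\sca_{2\pi N}$, and in particular every $v$ in the class $\tilde\sca_N$ of \cite{BK}, satisfies
\[
\int_A|\nabla v|^2\,dx\ \ge\ 2\pi a^2(1+\mu^2)\Big(\ln\frac ka+\sinh\tau\cosh\tau\Big).
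\]
Equality holds if and only if $v$ is the map
\begin{equation}\label{explicit}
u^N(re^{i\theta})=\begin{cases}
a\,e^{i(\theta+\mu\ln(r/a))},&a\le r\le k,\\[1mm]
a\,e^{i(\theta+\mu\ln(k/a))}\big(\cosh\ln\frac rk+i\mu\sinh\ln\frac rk\big),&k\le r\le b.
\end{cases}
\end{equation}
\end{corollary}

With $\omega=a^2\mu$, the map \eqref{explicit} is the one found in \cite[Theorem 4]{BK}, written in complex form.

\begin{proof}
Let $u=u^N$ be the minimizer given by Theorem \ref{main} for $h=h_\infty$, and put $\mu=\omega/a^2>0$. On $(t_k,t_b]$ we have $d>0$ and hence $p=0$. The equation $u_{tt}+u_{\theta\theta}+\dot p\,u=0$ shows that $u$ is harmonic in $A(k,b)$. If $k=a$, then $u$ would be the identity, which has twist zero. So $k>a$, and the first line of \eqref{explicit} follows from \eqref{defu}. The second line is the solution of $u_{tt}=u$ with $u_t=i\mu u$ at $t=t_k$.

The equations \eqref{params} say that $\rho(t_b)=b$ and $\psi(t_b)=2\pi N$. By the first of them, both $\mu$ and $\mu\tanh\tau=(b^2a^{-2}\cosh^{-2}\tau-1)^{1/2}$ are increasing functions of $k\in(a,b)$. Hence the second has only one solution. Finally, $|Du|^2$ equals $a^2(1+\mu^2)$ for $t\le t_k$ and $a^2(1+\mu^2)\cosh2(t-t_k)$ for $t\ge t_k$, and integration gives the stated minimum.
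\end{proof}

\subsection{The case $h=h_0$: symmetry of the global minimizers}

\begin{corollary}\label{hzero}
Let $h_0$ be convex and finite on $(0,\infty)$, with $h_0(0+)=+\infty$ and $h_0=+\infty$ on $(-\infty,0]$. Then for each $N\in\Z$ the functional $I$ has exactly one minimizer among the $W^{1,2}$ maps that equal the identity on $\partial A$ and have winding number $N$ on almost every ray. This minimizer is a rotationally symmetric $C^{1,1}$ diffeomorphism of $\overline A$, and \eqref{introineq} holds.
\end{corollary}

\begin{proof}
Hypothesis (H) holds with $\bar d=1$, and $\partial h_0(0)=\emptyset$. By Lemma \ref{top}(iii), every competitor of finite energy lies in $\sca_{2\pi N}$, and $u^N$ is itself a competitor. The result follows from Theorems \ref{main} and \ref{threshold}(ii).
\end{proof}

This covers every $h_0$ satisfying hypotheses (H1)--(H4) of \cite{BK}. The minimizers in homotopy classes obtained in \cite{PS} therefore coincide with the symmetric equilibria studied there and in \cite[Section 2.2]{BK}.

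\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

We give the proof of Lemma \ref{top}. It uses only the boundary values of $v$ and the sign of its Jacobian.

\begin{proof}[Proof of Lemma \ref{top}]
\textbf{Proof of (i)} The set $\scb_\Theta$ contains the smooth diffeomorphism
\[
U=\big(\alpha+(\beta-\alpha)\sigma\big)e^{i(\theta+\Theta\sigma)},\qquad\sigma=\frac{t-t_a}{t_b-t_a},
\]
of $\overline A$ onto $\overline{A(\alpha,\beta)}$. Given $g\in C_c^\infty(\R^2)$, let $\Phi(y)=\big(\int_{-\infty}^{y_1}g(z,y_2)\,dz,\ y_2\big)$. This map is smooth and Lipschitz, and $\det\nabla\Phi=g$. The $W^{1,2}$ maps $\Phi\circ v$ and $\Phi\circ U$ have the same trace, so their Jacobians have the same integral. This is the formula in (i) for $g\in C_c^\infty(\R^2)$. It shows that $v$ pushes the finite nonnegative measure $\det Dv\,dt\,d\theta$ forward to Lebesgue measure on $A(\alpha,\beta)$, and (i) follows.

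\medskip
\noindent\textbf{Proof of (ii)} For $0<\eps\le\alpha$ let
\[
w=\frac{v}{\max\{|v|,\eps\}},\qquad
\xi^\eps=(Jw\cdot w_t,\,Jw\cdot w_\theta)=\frac{(Jv\cdot v_t,\,Jv\cdot v_\theta)}{\max\{|v|,\eps\}^2}.
\]
Then $w\in W^{1,2}\cap L^\infty$, $\xi^\eps\in L^2$ and $\xi^\alpha=\xi$. Moreover $\det Dw=0$ a.e.: where $|v|\ge\eps$ this is because $|w|=1$, and where $|v|<\eps$ it follows from (i).

Let $\phi\in C^\infty(\overline\Sigma)$. For a smooth map $\tilde w$ with the same boundary values as $w$, we have $J\tilde w\cdot\tilde w_\theta=1$ on $\partial\Sigma$, and Green's theorem gives
\[
\int_\Sigma\phi_t\,J\tilde w\cdot\tilde w_\theta-\phi_\theta\,J\tilde w\cdot\tilde w_t+2\phi\det D\tilde w=\int_\Sigma\phi_t .
\]
Since $w-U/|U|\in W^{1,2}_0$, we may let $\tilde w\to w$ in $W^{1,2}$. The result is
\begin{equation}\label{closed}
\int_\Sigma\phi_t\,(\xi_2^\eps-1)-\phi_\theta\,\xi_1^\eps=0,
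\end{equation}
which extends by density to all $\phi\in W^{1,2}(\Sigma)$. Taking $\phi=t$ gives $\int_\Sigma(\xi^\eps_2-1)=0$, and the case $\eps=\alpha$ is (ii).

\medskip
\noindent\textbf{Proof of (iii)} By \eqref{closed}, the field $(\xi_1^\eps,\xi_2^\eps-1)$ is curl free, and we have just seen that its period around the cylinder vanishes. It is therefore the gradient of some $\eta^\eps\in W^{1,2}(\Sigma)$. Integrating by parts in \eqref{closed} shows that
\[
\Big[\int_0^{2\pi}\phi_\theta\,\eta^\eps\,d\theta\Big]_{t=t_a}^{t=t_b}=0
\]
for all smooth $\phi$, so both traces of $\eta^\eps$ are constant. We normalize them to be $0$ at $t_a$ and $c_\eps$ at $t_b$. Then
\begin{equation}\label{rays}
\int_T\xi_1^\eps(t,\theta)\,dt=c_\eps\quad\text{for a.e.\ }\theta,\qquad\text{and}\qquad c_\alpha=\tw(v).
\end{equation}

Now use \eqref{closed} for $\xi=\xi^\alpha$, with $\phi=\eta^\eps$. Since $\xi^\eps$ and $\xi$ are pointwise parallel,
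\[
0=\int_\Sigma\xi_1^\eps(\xi_2-1)-(\xi_2^\eps-1)\xi_1=\int_\Sigma\xi_1-\xi_1^\eps=2\pi(c_\alpha-c_\eps).
\]
Thus $c_\eps=\tw(v)$ for all $\eps$. For a.e.\ $\theta$, the curve $v(\cdot,\theta)$ is absolutely continuous on $\overline T$ and \eqref{rays} holds for all $\eps=\alpha/j$, $j\in\mathbb N$. If such a curve omits the origin, then for small $\eps$ the function $\xi_1^\eps(\cdot,\theta)$ is the derivative of its argument. This proves the second assertion of (iii).

For the first assertion take $\eps=\alpha$, and use the complex-valued function $\phi=e^{-i(\theta+\eta^\alpha)}w\in W^{1,2}(\Sigma)$ in \eqref{closed}. We have
\[
\phi_t\xi_2-\phi_\theta\xi_1=e^{-i(\theta+\eta^\alpha)}\big((Jw\cdot w_\theta)\,w_t-(Jw\cdot w_t)\,w_\theta\big)=0\quad\text{a.e.},
\]
because $w_t$ and $w_\theta$ are linearly dependent. Hence $\int_\Sigma\phi_t=0$. The traces of $\phi$ at $t_a$ and $t_b$ are the constants $1$ and $e^{i(\Theta-\tw(v))}$, so these are equal and $\tw(v)\in\Theta+2\pi\Z$.
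\end{proof}

\end{document}
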